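\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[BPRE without stationarity or independence]{Branching processes in random environment without stationarity or independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the survival probability of a branching process in a random environment which need not be stationary, independent or critical. Let $L_n$ be the minimum of the associated walk up to time $n$. We prove that the first moment bound $\PP(Z_n>0)\le \EE[e^{L_n}]$ is sharp up to a constant factor if the walk contains some independent noise, however weak, and the offspring laws satisfy an $x\log^3x$ condition. The rest of the walk is arbitrary, and the constant does not depend on it. The moment condition is optimal: it is necessary and sufficient in a Gaussian environment with a linear trend, where we find the order of the survival probability explicitly. Under an $x\log^4x$ condition, the estimate also holds for independent steps with a common component and arbitrary tails.
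\end{abstract}

\maketitle

\section{Introduction and main results}

In a Galton--Watson process the law of reproduction never changes. Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK} let this law be drawn at random in each generation, so as to model fluctuations which affect all individuals at once. The basic quantitative question about these processes is how fast the probability of survival decays. It has been answered in a long series of separate cases, nearly always for independent and identically distributed (i.i.d.) environments. We give here a single answer, valid up to a constant factor, which requires neither stationarity nor independence.

The environment is a sequence of random generating functions
\[
f_k(s)=\sum_{j\ge0}f_k[j]s^j,\qquad k\in\mathbb N=\{1,2,\dots\},
\]
with an arbitrary joint law and with means $m_k:=f_k'(1)\in(0,\infty)$. We write $\cE$ for the $\sigma$-field it generates. The population sizes $Z_0,Z_1,\dots$ satisfy
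\[
\EE[s^{Z_k}\mid\cE,Z_0,\dots,Z_{k-1}]=f_k(s)^{Z_{k-1}} .
\]
We write $\PP_z$ when $Z_0=z$, and $\PP=\PP_1$. The associated walk $\cS=(S_k)_{k\ge0}$, its minimum and the time of this minimum are given by
\[
X_k:=\log m_k,\quad S_k:=\sum_{j=1}^kX_j,\quad L_n:=\min_{0\le k\le n}S_k,\quad
\tau_n:=\min\{k:S_k=L_n\}.
\]
Given $\cE$, the mean of $Z_k$ is $ze^{S_k}$, and a population alive at time $n$ was alive at time $\tau_n$. This yields the first moment bound
\begin{equation}\label{first}
\PP_z(Z_n>0\mid\cE)\le\min(1,ze^{L_n}).
\end{equation}

For an i.i.d.\ environment $\cS$ is a random walk, and the process is called critical when $\cS$ oscillates. Under moment conditions on the offspring, $\PP(Z_n>0)$ is then known to be asymptotically proportional to $\PP(L_n\ge0)$ for steps of finite variance \cite{Ko,GK}, and more generally when $\PP(S_n>0)\to\rho\in(0,1)$ \cite{AGKV}. Dong, Smadi and Vatutin \cite{DSV}, whose paper is our starting point, reached $\rho\in\{0,1\}$ for steps in the Cauchy domain of attraction. The subcritical case splits into three classical regimes \cite{GL,GKV,ABKV}, and heavy tails create further ones \cite{VZ,BV}. Less is known for dependent environments. Finite Markov chains are treated in \cite{GLL}. For critical Gaussian environments with long memory, the survival probability is found in \cite{ADGP} up to a logarithmic factor; see also \cite{CG}. Each of these works rests on the fluctuation theory of its own class of walks.

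For a general environment with $f_k''(1)/m_k^2$ bounded, Agresti's inequality \cite{Ag} (see also \cite{Ke}) shows that \eqref{first} loses at most a factor of order $n$. This is enough for exponential rates, as studied in \cite{DH}, but it says little about polynomial ones. The factor $n$ is really lost for a critical Galton--Watson process, where $L_n=0$.

We show that, after averaging over the environment, a little noise removes this loss entirely. We use either of the next two conditions. In both, $K\ge2$ is a constant, $\nu$ is a probability measure on $\mathbb R$ which has bounded support and is not a point mass, and $\cG$ is a $\sigma$-field.

\medskip
\textbf{Condition A} (noise on an arbitrary background). There are $\ell\in\mathbb N$, $\cG$-measurable real variables $Y_0,Y_1,\dots$, and variables $\xi_1,\xi_2,\dots$ which are independent given $\cG$, such that a.s., for all $k$ and $j$,
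\[
\Big|S_k-Y_k-\sum_{1\le i\le k/\ell}\xi_i\Big|\le K,\qquad
\PP(\xi_j\in\cdot\mid\cG)\ge\nu(\cdot)/K,\qquad
\EE[e^{2\xi_j}\mid\cG]\le K .
\]

\textbf{Condition B} (arbitrary tails). The steps $X_k$ are independent given $\cG$, and a.s.\ $\PP(X_k\in\cdot\mid\cG)\ge\nu(\cdot)/K$ for all $k$.

\medskip
Nothing is assumed about the background $(Y_k)$. It may have trends, seasons, long memory or jumps of any size.

\begin{example}\label{ex}
Condition B holds for every i.i.d.\ environment in which $X_1$ is not constant. Condition A holds in each of the following cases.

(a) $X_k=X_k'+\xi_k$, where the $\xi_k$ are i.i.d., nonconstant, with $\EE e^{2\xi_1}<\infty$, and $(X_k')$ is any sequence independent of them. Take for $\nu$ the law of $\xi_1$ conditioned on a large bounded interval. This covers every stationary Gaussian sequence whose spectral density is bounded away from zero, plus any deterministic sequence.

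(b) The $X_k$ are independent and have densities with $\varphi_k(x)\le b\,\varphi_k(x')$ for $|x-x'|\le1$, where $b$ is a constant. Standard Cauchy laws with arbitrary centres are an example. Let $\cG$ be generated by the integer parts of the $X_k$, let $\xi_k$ be the fractional parts, and let $\nu$ be uniform on $[0,1]$.

(c) $X_k$ is a function of the $k$th state of a finite, irreducible and aperiodic Markov chain, and two loops of equal length at some state have sums differing by $\Delta\ne0$. Let $\cG$ be generated by the states at the multiples of a large $\ell$. The sums over blocks of length $\ell$ are independent given $\cG$. After a $\cG$-measurable shift, each takes the values $0$ and $\Delta$ with probabilities bounded below.
\end{example}

The offspring laws are controlled through their size-biased tails
\[
\zeta_k(x):=\frac1{m_k}\sum_{j>x(1+m_k)}jf_k[j].
\]

\textbf{Condition C$(\gamma)$}. There is a random variable $V\ge1$ with $\EE[(\log V)^\gamma]<\infty$ such that $\EE[\zeta_k(x)\mid\cS]\le\PP(V>x)$ a.s., for all $k\in\mathbb N$ and $x>0$.

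\medskip
This is a uniform $x\log^\gamma x$ condition. If $f_k''(1)\le bm_k(1+m_k)$, then $\zeta_k(x)\le(1+b)/x$, and the condition holds for every $\gamma$. This is the case for Poisson laws, geometric laws and uniformly bounded offspring numbers, whatever their means.

\begin{theorem}\label{T1}
Assume Conditions A and C$(3)$, or Conditions B and C$(4)$. There is $c>0$, depending only on $K$, $\ell$, $\nu$ and the law of $V$, such that for all $n,z\in\mathbb N$,
\[
c\,\EE\big[\min(1,ze^{L_n})\big]\le\PP_z(Z_n>0)\le\EE\big[\min(1,ze^{L_n})\big].
\]
\end{theorem}

Thus one formula gives the order of the survival probability in the supercritical, critical and subcritical regimes, uniformly across the transitions between them, and for environments which belong to none of them. Letting $n\to\infty$, we also see that extinction is certain if and only if $\inf_kS_k=-\infty$ a.s.

The second theorem describes how survival takes place. Let $\QQ_n$ be the probability measure with density $e^{L_n}/\EE[e^{L_n}]$ with respect to $\PP$.

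\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}:
\begin{enumerate}
\item for events $\cA_n\in\cE$, we have $\PP(\cA_n\mid Z_n>0)\to0$ if and only if $\QQ_n(\cA_n)\to0$;
\item $\sup_n\EE[Z_{\tau_n}\mid Z_n>0]<\infty$;
\item the laws of $Z_n$ given $Z_n>0$ are tight if and only if the laws of $S_n-L_n$ under $\QQ_n$ are tight.
\end{enumerate}
\end{theorem}

The third logarithmic moment is the true threshold under Condition A. We show this for a slowly improving environment, in which the survival probability has an explicit order unlike those of the classical regimes. Write $u_n\asymp v_n$ if $u_n/v_n$ stays between two positive constants, and let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

\begin{theorem}\label{T3}
Let $M\ge0$ be a random variable with mean $1$. For each $n$, let $X_1,\dots,X_n$ be independent Gaussian variables with variance $1$ and means $-\theta_k$, where $\theta_k:=1-(k-\frac12)/n$. Let the offspring laws be mixed Poisson,
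\[
f_k(s)=\int\exp\{-e^{X_k}v(1-s)\}\,\PP(M\in dv).
\]
Then, as $n\to\infty$,
\[
\EE[e^{L_n}]\asymp r_n:=n^{1/3}\exp\big\{-n/6-2^{-1/3}|a_1|\,n^{1/3}\big\}.
\]
\begin{itemize}
\item If $\EE[M(\log^+M)^3]<\infty$, then $\PP(Z_n>0)\asymp r_n$.
\item If $\EE[M(\log^+M)^3]=\infty$, then $\PP(Z_n>0)=o(r_n)$.
\end{itemize}
\end{theorem}

Theorem \ref{T1} gives the order of the survival probability and not an equivalent, so the known equivalents remain more precise where they apply. We do not know whether the exponent $4$ can be lowered under Condition B.

The idea of the proof is as follows. The bound \eqref{first} is wasteful when the walk spends a long time near its minimum, since the population must then pass through many bottlenecks. We show that, under Condition A, the mean time spent within distance $y$ of the minimum is $O(y^3)$. This has to be proved under $\QQ_n$, which may live on exponentially rare environments, and without ladder variables or duality. We exchange noise variables lying on the two sides of a time block of length $y^2$. These exchanges move the walk near the block and nowhere else. They show, roughly, that a block which comes within $y$ of the minimum has a relative chance of order at least $1/y$ to be next to it. So there can only be $O(y)$ such blocks.

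The exchanges are arranged along a random monotone chain, as in Lubell's proof of Sperner's theorem \cite{Lu}. The use of such arguments for independent variables goes back to Erd\H os \cite{Er}; see also \cite{AGKW}. The passage from the walk to the population uses size-biasing, as in \cite{LPP}. Theorem \ref{T3} uses the Airy description of Brownian motion above a parabola \cite{Gr,FS}.

Section \ref{S2} contains the estimate on the time spent near the minimum. In Section \ref{S3} we control the population under a tilted and size-biased measure. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. The constants $C$ may change from line to line.

\section{Estimates for the near-minima of the associated walk}\label{S2}

We call $w:\mathbb R\to(0,\infty)$ a \emph{weight} if
\[
w(x)\le w(x+t)\le e^tw(x),\qquad x\in\mathbb R,\ t\ge0 .
\]
The functions $e^x$ and $\min(1,ze^x)$ are weights. Fix $A\ge1$ such that $\nu$ is supported by $[-A,A]$. We begin with bounded i.i.d.\ noise on a deterministic background.

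\begin{lemma}\label{L1}
Let $\eta_1,\eta_2,\dots$ be i.i.d.\ with law $\nu$, and let $g_0,\dots,g_n$ be real numbers. Put $U_j:=g_j+\eta_1+\dots+\eta_j$ and $\Lambda:=\min_{0\le j\le n}U_j$. There is $C$, depending only on $\nu$, such that for every weight $w$ and every $y\ge0$,
\begin{equation}\label{L1eq}
\EE\big[w(\Lambda)\,\#\{0\le j\le n:U_j\le\Lambda+y\}\big]\le C(1+y)^3\,\EE[w(\Lambda)].
\end{equation}
\end{lemma}

\begin{proof}
Write $W=w(\Lambda)$. Choose $d\in(0,1]$ with $p:=\PP(|\eta_1-\eta_2|\ge d)>0$. Fix an integer $\kappa\ge1+4A/d$, and then $\lambda\ge8/d$ and $\alpha\in(0,1/2)$ such that
\[
\varepsilon:=\frac d\lambda+\frac{4\alpha e^{4A}}p\le\frac1{2\kappa^3}.
\]
It suffices to treat those $y$ which are powers of $\kappa$ and satisfy $y\ge\max(8A,8\lambda/\alpha)$.

Cut $\{0,\dots,n\}$ into consecutive blocks of $r:=y^2$ points, the last one being possibly shorter. For a block $B$, let $E_B(x):=\{\min_{j\in B}U_j\le\Lambda+x\}$, and set
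\[
F(y):=\sum_B|B|\,\EE[W;E_B(y)].
\]
The left side of \eqref{L1eq} is at most $F(y)$, and $F(y)\le(n+1)\EE W$.

Call the block $B=\{s,\dots,s+r-1\}$ \emph{interior} if $r\le s\le n-2r$. The other blocks contain at most $3r$ points in all. For an interior block, put
\[
B^+:=\{s-r+1,\dots,s+2r-1\},\qquad
\Lambda^{\rm out}:=\min_{j\notin B^+}U_j,\qquad
D_B:=\{\Lambda<\Lambda^{\rm out}\}.
\]
On $D_B$ all minimizers lie in $B^+$, so at most three of the events $D_B$ occur. We shall prove that
\begin{equation}\label{block}
\EE[W;E_B(y)]\le Cy\,\EE[W;D_B]+\varepsilon\,\EE[W;E_B(\kappa y)].
\end{equation}
Consider the $r$ pairs $(\eta_{s-r+u},\eta_{s+r+u})$, $1\le u\le r$. A pair is \emph{active} if its two entries differ by at least $d$. Let $R$ be the number of active pairs.

\smallskip
\emph{Step 1: few active pairs.} Replace the $u$th pair by an independent pair conditioned to be active. The new sequence has the original law conditioned on this pair being active, and every $U_j$ moves by at most $4A$. Hence
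\[
\EE[W;E_B(y),\,R<\alpha r,\,u\text{ inactive}]
\le\frac{e^{4A}}p\,\EE[W;E_B(y+8A),\,R<\alpha r+1,\,u\text{ active}].
\]
Sum over $u$. On the left at least $r/2$ pairs are inactive, and on the right at most $\alpha r+1\le2\alpha r$ are active. Since $y+8A\le\kappa y$, we obtain
\begin{equation}\label{few}
\EE[W;E_B(y),\,R<\alpha r]\le\frac{4\alpha e^{4A}}p\,\EE[W;E_B(\kappa y)].
\end{equation}

\emph{Step 2: a monotone chain.} Say that an active pair is \emph{up} if its larger entry comes first. Condition on everything except which active pairs are up. The set of up pairs is then a uniform subset of the active pairs. We may generate it as the first $I$ pairs in a uniform random ordering, where $I$ is independent of the ordering and
\[
\PP(I=i)=b(i):=2^{-R}\binom Ri,\qquad0\le i\le R .
\]
Condition also on the ordering, and write $\EE'$ for the remaining expectation, which is over $I$ only. Suppose that $R\ge\alpha r$, so that $1\le\lambda y\le R/8$.

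Let $U^{(i)}$ be the path when $I=i$. Turning a pair up changes the path only between the two indices of the pair. Therefore $U^{(i+1)}_j-U^{(i)}_j$ lies in $[0,2A]$ for all $j$, is at least $d$ on $B$, and vanishes outside $B^+$. In particular $\Lambda^{\rm out}$ does not depend on $i$.

If $D_B$ occurs for every $i$, then \eqref{many} below is trivial. Otherwise let $i^*$ be the first $i$ for which $D_B$ fails. For all $i\ge i^*$ we have $\Lambda=\Lambda^{\rm out}$, so that $W$ takes the same value $w^*:=w(\Lambda^{\rm out})$, and
\[
\min_{j\in B}U^{(i)}_j\ge\Lambda^{\rm out}+d(i-i^*).
\]
Thus the set $\mathcal I$ of those $i$ for which $E_B(y)\setminus D_B$ occurs is contained in $[i^*,i^*+h)$, where $h:=\lfloor y/d\rfloor+1\in[y/d,2y/d]$.

\smallskip
\emph{Step 3: moving along the chain.} Suppose first that $i^*\ge R/2-\lambda y$. Then $i^*\ge3R/8>0$, and for $i^*-1\le i<R$,
\[
\frac{b(i+1)}{b(i)}=1+\frac{R-2i-1}{i+1}\le1+\frac{3\lambda y}{3R/8}\le1+\frac{8\lambda}{\alpha y}.
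\]
Hence $b(i)\le e^{16\lambda/(\alpha d)}b(i^*-1)$ for $i\in\mathcal I$. When $I=i^*-1$, the event $D_B$ occurs and $W\ge e^{-2A}w^*$. It follows that
\[
\EE'[W;E_B(y)\setminus D_B]\le Ch\,w^*b(i^*-1)\le Cy\,\EE'[W;D_B].
\]

Suppose next that $i^*<R/2-\lambda y$. For $i\in\mathcal I$ and $i\le j<i+h$ we have $j+1\le i^*+2h\le R/2-\lambda y/2$, because $\lambda\ge8/d$. As $R\le y^2$,
\[
\frac{b(j+1)}{b(j)}=\frac{R-j}{j+1}\ge1+\frac{\lambda y}R\ge1+\frac\lambda y .
\]
Thus $b(i+h)\ge(\lambda h/y)\,b(i)\ge(\lambda/d)\,b(i)$. When $I=i+h$, the weight is still $w^*$ and $E_B(y+2Ah)$ occurs. Since $y+2Ah\le\kappa y$, we get $\EE'[W;E_B(y)\setminus D_B]\le(d/\lambda)\,\EE'[W;E_B(\kappa y)]$.

In both cases, on $\{R\ge\alpha r\}$,
\begin{equation}\label{many}
\EE'[W;E_B(y)\setminus D_B]\le Cy\,\EE'[W;D_B]+\frac d\lambda\,\EE'[W;E_B(\kappa y)].
\end{equation}
Taking expectations, and adding \eqref{few} and $\EE[W;D_B]$, gives \eqref{block}.

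\smallskip
\emph{Step 4: iteration over the scales.} Multiply \eqref{block} by $r$ and sum over the interior blocks. Each block of scale $y$ lies inside a block of scale $\kappa y$, so
\[
F(y)\le Cy^3\,\EE W+\varepsilon F(\kappa y).
\]
We iterate this inequality. Since $\varepsilon\kappa^3\le1/2$ and $F$ is bounded, we find $F(y)\le2Cy^3\,\EE W$.
\end{proof}

We now return to the associated walk. Let
\[
N_n(y):=\#\{0\le k\le n:S_k\le L_n+y\}.
\]
From here on, $\gamma:=3$ under Condition A and $\gamma:=4$ under Condition B.

\begin{lemma}\label{L2}
Assume Condition A or Condition B. There is $C$, depending only on $K$, $\ell$ and $\nu$, such that for every weight $w$, every $n$ and every $y\ge0$,
\[
\EE[w(L_n)N_n(y)]\le C(1+y)^\gamma\,\EE[w(L_n)].
\]
\end{lemma}

\begin{proof}
Under Condition B, put $\xi_j=X_j$, $Y_k=0$ and $\ell=1$. In both cases let
\[
T_k:=Y_k+\sum_{j\le k/\ell}\xi_j,\qquad\Lambda:=\min_{0\le k\le n}T_k,\qquad W:=w(\Lambda).
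\]
Since $|S_k-T_k|\le K$, it is enough to prove the estimate for $T$. We work conditionally on $\cG$, so the $Y_k$ are constants and the $\xi_j$ are independent.

By the minorization, we can generate the $\xi_j$ as follows. Each index $j$ is \emph{marked} independently with probability $1/K$. A marked $\xi_j$ has law $\nu$, and an unmarked one has the appropriate residual law. Cut $\{0,\dots,n\}$ into intervals $J_0,J_1,\dots$ by starting a new interval at each time $j\ell\le n$ with $j$ marked. Let $N^*(y)$ be the number of intervals containing a time $k$ with $T_k\le\Lambda+y$. Given the marks and the unmarked variables, the sequence $U_i:=\min_{k\in J_i}T_k$ has the form required in Lemma \ref{L1}. Hence
\begin{equation}\label{intervals}
\EE[WN^*(y)]\le C(1+y)^3\,\EE W .
\end{equation}

It remains to pass from intervals to times. Fix $j$ with $j\ell\le n$. Mark $j$, replace $\xi_j$ by a fresh variable of law $\nu$, and use primes for the new system. It is independent of the old $\xi_j$, and has the original law conditioned on $j$ being marked. Moreover,
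\begin{equation}\label{replace}
T_k'=T_k\ \text{ for }k<j\ell,\qquad
\Lambda'\ge\Lambda-\xi_j^+-A,\qquad
W\le e^{\xi_j^++A}\,W'.
\end{equation}

Assume Condition A. For a time $k$, take $j=j(k):=\lfloor k/\ell\rfloor+1$. At most $\ell$ times $k\le n$ have $j(k)\ell>n$. For the others, we split according to the integer $t\ge1$ with $t-1\le\xi_j^+<t$, an event of probability at most $Ke^{-2(t-1)}$. By \eqref{replace},
\[
\EE[W;T_k\le\Lambda+y]\le C\sum_{t\ge1}e^{-t}\,\EE[W;\,T_k\le\Lambda+y+t+A,\ j(k)\text{ marked}].
\]
If $j(k)$ is marked, then $k$ is one of the last $\ell$ points of its interval. Summing over $k$ therefore bounds the right side by $C\ell\sum_te^{-t}\EE[WN^*(y+t+A)]$, and \eqref{intervals} gives the claim.

Assume Condition B. Attach to each $k$ the first $j\in(k,n]$ with $X_j\le A$, if there is one. The times attached to the same $j$ are consecutive, and along them the walk rises by more than $1$ at each step. The same is true of the unattached times. Let $G_j(y)$ be the event that some $k<j$ satisfies $S_k\le L_n+y$ and $X_i>A$ for all $k<i<j$. Then
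\[
N_n(y)\le(1+y)\Big(1+\sum_{j=1}^n\mathbf 1\{G_j(y),\,X_j\le A\}\Big).
\]
By \eqref{replace},
\[
\EE[W;G_j(y),\,X_j\le A]\le Ke^{2A}\,\EE[W;G_j(y+2A),\,j\text{ marked}].
\]
A step larger than $A$ is never marked. So on the last event, the interval ending at $j-1$ is counted by $N^*(y+2A)$. Different $j$ give different intervals, and \eqref{intervals} finishes the proof.
\end{proof}

\section{Change of measure}\label{S3}

Fix $n$ and a weight $w$, let $Z_0=1$, and write $H_k:=S_k-L_n$ for $0\le k\le n$. We tilt the environment by $w(L_n)$ and bias the population by its size:
\[
d\QQ:=\frac{w(L_n)}{\EE[w(L_n)]}\,d\PP,\qquad
d\widehat\QQ:=Z_ne^{-S_n}\,d\QQ .
\]
As $\EE[Z_n\mid\cE]=e^{S_n}$, both are probability measures, and they agree on $\cE$. For $w(x)=e^x$ we have $\QQ=\QQ_n$.

\begin{lemma}\label{L3}
Under the assumptions of Theorem \ref{T1}, there is a function $\delta(x)$, depending only on $K$, $\ell$, $\nu$ and the law of $V$, such that $\delta(x)\to0$ as $x\to\infty$ and
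\[
\widehat\QQ\big(e^{H_n}/x\le Z_n\le xe^{H_n}\big)\ge1-\delta(x),\qquad x\ge1 .
\]
\end{lemma}

\begin{proof}
For the lower tail, \eqref{first} gives
\[
\widehat\QQ(Z_n<e^{H_n}/x\mid\cE)\le x^{-1}e^{-L_n}\PP(Z_n>0\mid\cE)\le1/x .
\]

For the upper tail, let $f_{k,n}:=f_{k+1}\circ\dots\circ f_n$, with $f_{n,n}(s)=s$. By the chain rule, the generating function of $Z_n$ under $\widehat\QQ$, given $\cE$, is
\[
se^{-S_n}f_{0,n}'(s)=s\prod_{k=1}^n\frac{f_k'(f_{k,n}(s))}{m_k}.
\]
This has the following meaning. Given $\cE$, let $\chi_1,\dots,\chi_n$ be independent, with $\chi_k=j$ with probability $jf_k[j]/m_k$. Then $Z_n$ can be realised as $1$ plus the sum over $k$ of the descendants at time $n$ of $\chi_k-1$ ordinary individuals of generation $k$. Put $V_k:=\chi_k/(1+m_k)$, so that $\chi_ke^{-S_k}=V_k(e^{-S_k}+e^{-S_{k-1}})$. Given $\cE$ and the $\chi_k$, the mean of $Z_ne^{-H_n}$ is at most
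\[
1+\sum_{k=1}^nV_k\big(e^{-H_k}+e^{-H_{k-1}}\big).
\]
By Markov's inequality, the corresponding conditional probability of $\{Z_n>xe^{H_n}\}$ is at most
\[
\frac1x+\sum_{k=1}^n\Big(\min\big(1,V_ke^{-H_k}/x\big)+\min\big(1,V_ke^{-H_{k-1}}/x\big)\Big).
\]

The density of $\QQ$ is a function of $\cS$, so the conditional law of the environment given $\cS$ is the same as under $\PP$. By Condition C$(\gamma)$, each $V_k$ is thus stochastically dominated by $V$, given $\cS$. Let $\Theta:=\log V+\mathbf e$, where $\mathbf e$ is a standard exponential variable, and $V$, $\mathbf e$ and $\cS$ are independent. Then $\EE\min(1,Ve^{-t})=\PP(\Theta\ge t)$ for all $t$. We conclude from Lemma \ref{L2} that
\begin{align*}
\widehat\QQ(Z_n>xe^{H_n})
&\le\frac1x+2\int_{t\ge\log x}\EE_\QQ[N_n(t-\log x)]\,\PP(\Theta\in dt)\\
&\le\frac1x+C\,\EE\big[(1+\Theta)^\gamma;\Theta\ge\log x\big].
\end{align*}
The right side tends to $0$, because $\EE[\Theta^\gamma]<\infty$.
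\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

Let $\cA\in\cE$ and $x\ge1$. Undoing the change of measure and applying Lemma \ref{L3}, we find
\begin{equation}\label{main}
\frac{\EE[w(L_n)e^{-L_n};\,\cA,\ Z_n\ge e^{H_n}/x]}{\EE[w(L_n)]}
=\EE_{\widehat\QQ}\Big[\frac{e^{H_n}}{Z_n};\,\cA,\ Z_n\ge\frac{e^{H_n}}x\Big]
\ge\frac{\QQ(\cA)-\delta(x)}x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound follows from \eqref{first}. For the lower bound, take $w(t)=\min(1,ze^t)$ and let $q:=\PP(Z_n>0\mid\cE)$. Since $qe^{-L_n}\le1$,
\[
\PP_z(Z_n>0\mid\cE)=1-(1-q)^z\ge\tfrac12\min(1,zq)\ge\tfrac12\,w(L_n)\,qe^{-L_n}.
\]
Choose $x$ with $\delta(x)\le1/2$, and use \eqref{main} with $\cA$ the whole space. This gives
\[
\PP_z(Z_n>0)\ge\tfrac12\,\EE[w(L_n)e^{-L_n};Z_n>0]\ge\frac1{4x}\,\EE[w(L_n)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
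Take $w(t)=e^t$. By \eqref{first}, Theorem \ref{T1} and \eqref{main}, for $\cA\in\cE$,
\begin{equation}\label{both}
\PP(\cA\mid Z_n>0)\le\frac{\QQ_n(\cA)}c,\qquad
\PP\big(\cA,\ Z_n\ge e^{H_n}/x\mid Z_n>0\big)\ge\frac{\QQ_n(\cA)-\delta(x)}x .
\end{equation}
This proves (1). Next, $\EE[Z_{\tau_n}]=\EE[e^{L_n}]\le\PP(Z_n>0)/c$, which proves (2).

For (3), Markov's inequality gives $\PP(Z_n>t,\,H_n\le h)\le e^h\EE[e^{L_n}]/t$. Hence
\[
\PP(Z_n>t\mid Z_n>0)\le c^{-1}\big(\QQ_n(H_n>h)+e^h/t\big),
\]
and tightness of $H_n=S_n-L_n$ implies that of $Z_n$. If $H_n$ is not tight, there is $\varepsilon>0$ such that for every $h$ some $n$ satisfies $\QQ_n(H_n>h)\ge2\varepsilon$. Fix $x$ with $\delta(x)\le\varepsilon$. For this $n$, \eqref{both} gives $\PP(Z_n\ge e^h/x\mid Z_n>0)\ge\varepsilon/x$. So the conditioned $Z_n$ are not tight.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section the environment is that of Theorem \ref{T3}. By Example \ref{ex}(a) it satisfies Condition A, with constants which do not depend on $n$. We realise the walk as the values at integer times of
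\[
S_t:=\beta_t-\int_0^t(1-s/n)\,ds,\qquad0\le t\le n,
\]
where $\beta$ is a standard Brownian motion. We put $\widetilde L:=\min_{t\in[0,n]}S_t\le L_n$.

Let $\cH_n:=-\frac12\frac{d^2}{dx^2}+\frac xn$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$. We recall some classical facts (see \cite{Gr,FS}). The operator $\cH_1$ has discrete simple spectrum $\lambda_1<\lambda_2<\cdots$, with $\lambda_1=2^{-1/3}|a_1|$. Its normalised ground state $\phi$ is a positive multiple of $\mathrm{Ai}(2^{1/3}x+a_1)$. It is positive on $(0,\infty)$ and integrable, and $\phi'(0)>0$. By scaling, $\cH_n$ has eigenvalues $\lambda_jn^{-2/3}$ and ground state $\phi_n(x)=n^{-1/6}\phi(xn^{-1/3})$. We write $\mu_n:=\lambda_1n^{-2/3}$.

The Feynman--Kac formula gives $0\le e^{-\cH_1}1(x)\le Ce^{-x}$. Hence $e^{-\cH_1}1\in L^2$, and the eigenfunction expansion shows that, as $t\to\infty$,
\begin{equation}\label{spec}
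e^{-t(\cH_1-\lambda_1)}1\to\langle1,\phi\rangle\phi\ \text{ in }L^2,\qquad
\langle1,e^{-t\cH_1}1\rangle\sim\langle1,\phi\rangle^2e^{-\lambda_1t}.
\end{equation}

\begin{lemma}\label{L4}
We have $\QQ_n(L_n-\widetilde L>1+x)\le Ce^{-2x^2}$ for $x\ge0$, and $\EE[e^{L_n}]\asymp r_n$.
\end{lemma}

\begin{proof}
Given the walk, the path on $[k-1,k]$ is the sum of its chord, a Brownian bridge and a deterministic function bounded by $1$. It goes below $L_n-1-x$ with probability at most $\exp\{-2(x+\min(H_{k-1},H_k))^2\}$. Therefore, by Lemma \ref{L2},
\[
\QQ_n(L_n-\widetilde L>1+x)\le2e^{-2x^2}\,\EE_{\QQ_n}\sum_{k=0}^ne^{-2H_k^2}\le Ce^{-2x^2}.
\]
In particular $\EE[e^{\widetilde L}]\asymp\EE[e^{L_n}]$.

By the Cameron--Martin formula, the law of $(S_t)$ has density $\exp\{-\frac n6-\frac1n\int_0^n\beta_t\,dt\}$ with respect to that of $\beta$. So for every nonnegative functional $\Phi$,
\begin{equation}\label{CM}
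\int_0^\infty e^{-x}\,\EE\big[\Phi(x+S);\,x+\widetilde L>0\big]\,dx
=e^{-n/6}\int_0^\infty\EE\Big[\Phi(x+\beta)\,e^{-\frac1n\int_0^n(x+\beta_t)dt};\ \min_{[0,n]}(x+\beta)>0\Big]dx .
\end{equation}
For $\Phi=1$ this reads
\[
\EE[e^{\widetilde L}]=e^{-n/6}\langle1,e^{-n\cH_n}1\rangle
=e^{-n/6}\,n^{1/3}\,\langle1,e^{-n^{1/3}\cH_1}1\rangle,
\]
and \eqref{spec} completes the proof.
\end{proof}

The next two lemmas show that, under $\QQ_n$, many bottlenecks come before the deepest one.

\begin{lemma}\label{L5}
For $a\in(0,1/8)$, we have $\limsup_{n}\QQ_n(\tau_n\le2an)\le4a$.
\end{lemma}

\begin{proof}
Note that $\sum_k\theta_kX_k=\frac1n\sum_{k=1}^n\frac12(S_{k-1}+S_k)\ge L_n$ and $\sum_k\theta_k^2\ge n/3-1$. The density of the law of the walk under $\QQ_n$, with respect to that of the centred Gaussian walk, is therefore
\[
\frac{\exp\{L_n-\sum_k\theta_kX_k-\frac12\sum_k\theta_k^2\}}{\EE[e^{L_n}]}\le e^{Cn^{1/3}},
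\]
by Lemma \ref{L4}. The Gaussian tail bound at level $n^{3/4}$ then gives $\EE_{\QQ_n}|S_t|\le Cn^{3/4}$ for all integers $t\le n$.

Almost surely $\partial L_n/\partial X_k=\mathbf 1\{\tau_n\ge k\}$. Gaussian integration by parts yields $\EE_{\QQ_n}[X_k]=-\theta_k+\QQ_n(\tau_n\ge k)$. Summing over $k\le t:=\lceil4an\rceil$, we get
\[
\frac t2\,\QQ_n(\tau_n\le t/2)\le\sum_{k=1}^t\QQ_n(\tau_n<k)=\frac{t^2}{2n}-\EE_{\QQ_n}[S_t]=\frac{t^2}{2n}+O(n^{3/4}).\qedhere
\]
\end{proof}

\begin{lemma}\label{L6}
Let $p:[0,\infty)\to[0,1]$ be nonincreasing, with $\int_0^\infty y^2p(y)\,dy=\infty$. Then $\sum_{k<\tau_n}p(H_k)\to\infty$ in $\QQ_n$-probability.
\end{lemma}

\begin{proof}
The assumption is equivalent to $\sum_j8^jp(2^j)=\infty$. It is thus preserved when $p$ is replaced by $\min(p(y),(1+y)^{-2})$, and we may assume that $p(y)\le(1+y)^{-2}$. By Lemma \ref{L5}, it suffices to treat the sum over the set $J$ of integers in $[an,2an]$, for each fixed $a\in(0,1/8)$.

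Let $\widetilde\QQ$ be the law of the pair $(x,S)$ which is proportional to $e^{-x}\mathbf 1\{x+\widetilde L>0\}\,dx\,d\PP$, and put $R_t:=x+S_t$. The marginal law of $S$ has density $e^{\widetilde L}/\EE[e^{\widetilde L}]$. By Lemma \ref{L4}, for every event $\cA$ depending on $S$ and every $u\ge0$,
\[
\QQ_n(\cA)\le Ce^{-2u^2}+e^{1+u}\,\widetilde\QQ(\cA).
\]
Since $H_k\le R_k$, it is enough to show that $\Sigma:=\sum_{k\in J}p(R_k)\to\infty$ in $\widetilde\QQ$-probability.

Let $\PP^*$ be the law of the stationary Markov process with invariant density $\phi_n^2$ and semigroup $g\mapsto\phi_n^{-1}e^{-t(\cH_n-\mu_n)}(\phi_ng)$. By \eqref{CM} and the symmetry of $e^{-t\cH_n}$, the law of $(R_t)_{an\le t\le2an}$ under $\widetilde\QQ$ has a density with respect to $\PP^*$ proportional to
\[
g_{an}(R_{an})\,g_{(1-2a)n}(R_{2an}),\qquad\text{where}\quad
g_t:=\frac{e^{-t(\cH_n-\mu_n)}1}{\langle1,\phi_n\rangle\,\phi_n}.
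\]
By scaling and \eqref{spec}, both factors tend to $1$ in $L^2(\PP^*)$. So the total variation distance between the two laws tends to $0$, and we may work under $\PP^*$.

There is $c'>0$ such that $\phi_n(y)^2\ge c'y^2/n$ for $y\le n^{1/3}$. Hence
\[
\EE^*\Sigma=|J|\int_0^\infty p\,\phi_n^2\ge\frac{c'|J|}n\int_0^{n^{1/3}}y^2p(y)\,dy\to\infty .
\]
To bound the variance, expand $v:=p\phi_n$ in the eigenfunctions of $\cH_n$. For every eigenvalue $\mu>\mu_n$,
\[
\sum_{t=0}^\infty e^{-t(\mu-\mu_n)}\le1+\frac1{\mu-\mu_n}\le1+\frac{\lambda_2}{\lambda_2-\lambda_1}\cdot\frac1\mu .
\]
Hardy's inequality gives $\cH_n\ge1/(8y^2)$ in the sense of quadratic forms, so $\langle v,\cH_n^{-1}v\rangle\le8\int y^2v^2$. Consequently
\[
\operatorname{Var}^*\Sigma\le2|J|\big(\|v\|^2+C\langle v,\cH_n^{-1}v\rangle\big)
\le C|J|\int_0^\infty(1+y^2)\,p^2\phi_n^2\le C\,\EE^*\Sigma .
\]
Chebyshev's inequality now shows that $\Sigma\to\infty$ in probability.
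\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The order of $\EE[e^{L_n}]$ was found in Lemma \ref{L4}. Let $\widehat M$ have the size-biased law $v\,\PP(M\in dv)$.

Suppose that $\EE[(\log^+\widehat M)^3]=\EE[M(\log^+M)^3]<\infty$. The size-biased offspring number is $1$ plus a Poisson variable with parameter $m_k\widehat M$. By Markov's inequality given $\widehat M$,
\[
\zeta_k(x)\le\EE\min\big(1,(1+\widehat M)/x\big).
\]
Thus Condition C$(3)$ holds with $V=(1+\widehat M)e^{\mathbf e}$, where $\mathbf e$ is an independent standard exponential variable. Theorem \ref{T1} gives $\PP(Z_n>0)\asymp r_n$.

Suppose now that this moment is infinite. Put $u_k:=1-f_{k,n}(0)$, so that $u_0=\PP(Z_n>0\mid\cE)$. We have $u_{k-1}=m_ku_k\,\psi(m_ku_k)$, where
\[
\psi(t):=\EE\Big[\frac{1-e^{-t\widehat M}}{t\widehat M}\Big]\le1-e^{-1}\PP(\widehat M\ge1/t).
\]
In particular $e^{S_k}u_k$ is nondecreasing in $k$, which gives $m_ku_k\ge u_0e^{-S_{k-1}}$.

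Fix $\varepsilon\in(0,1)$ and let $p(y):=\PP(\widehat M\ge e^y/\varepsilon)$. On the event $\{u_0\ge\varepsilon e^{L_n}\}$ we have $m_ku_k\ge\varepsilon e^{-H_{k-1}}$ for all $k$, and so
\[
\varepsilon\le u_0e^{-L_n}=u_{\tau_n}\prod_{k=1}^{\tau_n}\psi(m_ku_k)
\le\exp\Big\{-e^{-1}\sum_{k<\tau_n}p(H_k)\Big\}.
\]
Since $\int y^2p(y)\,dy=\infty$, Lemma \ref{L6} shows that the $\QQ_n$-probability of this event tends to $0$. As $u_0e^{-L_n}\le1$ and $\varepsilon$ is arbitrary,
\[
\frac{\PP(Z_n>0)}{\EE[e^{L_n}]}=\EE_{\QQ_n}\big[u_0e^{-L_n}\big]\to0.\qedhere
\]
\end{proof}

\end{document}
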